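# Every smooth isotropic spray, and so every spray on a surface, is locally projectively Finsler metrizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth spray is isotropic if and only if every Minkowski norm on every tangent space extends locally to a Finsler metric with the same oriented geodesics. The metric is smooth and strongly convex in all directions. In dimension two this applies to every spray and answers a question of Álvarez Paiva and Berck on irreversible path geometries. In higher dimensions the metric can be given any constant flag curvature κ ≤ 0, and any κ in the analytic case. The global statement fails: we construct an analytic spray on ℝ², with exactly one geodesic from any point to any other, that admits no compatible distance function, symmetric or not.

## 1. Introduction

Let M be a smooth manifold of dimension n ≥ 2, and let T°M = TM∖0. A *spray* is a smooth vector field
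$$S=y^i\partial_{x^i}-2G^i(x,y)\partial_{y^i}$$
on T°M, with each Gⁱ positively 2-homogeneous in y. No reversibility is assumed.

We call a function *homogeneous* if it is smooth for y ≠ 0 and positively 1-homogeneous in y. A *Minkowski norm* is a positive homogeneous function on a vector space whose square has positive definite Hessian. A *Finsler metric* on an open set U ⊂ M is a smooth function on **all of T°U** that is a Minkowski norm on each fibre. It *projectively metrizes* S if its geodesics are those of S, as oriented unparametrized curves.

The spray is *isotropic*, or of scalar curvature, if its Jacobi endomorphism has the form $R^i_k=\rho\,\delta^i_k-\tau_ky^i$. Every spray on a surface is isotropic.

### Known results

Bucataru and Muzsnay [BM, Theorems 4.2, 4.3] proved that the projective metrizability operator has involutive symbol and a single curvature obstruction. They deduced that analytic isotropic sprays are projectively metrizable. Their proof uses the Cartan–Kähler theorem. It therefore needs analyticity, and it gives a solution only near one point of T°M, that is, on a cone of directions.

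*Dimension two.* The classical constructions of Darboux and Matsumoto [Ma] also give Lagrangians that need not be defined in all directions. Álvarez Paiva and Berck [AB] obtained genuine local Finsler metrics for *reversible* path geometries. They asked [AB, Question 2]:

> Is every non-reversible two-dimensional path geometry locally the family of geodesics of a non-reversible Finsler metric?

Special cases were treated by Tabachnikov [Ta] (circles of fixed radius) and Lang [La] (three projective symmetries). Kruglikov and Matveev [KM, §1.2] record the general case as open, and I know of no later solution.

*Dimension at least three.* Generic sprays are not projectively metrizable [KM]. Crampin [C1, C2] proved that isotropic sprays are locally projectively R-flat, and hence locally projectively metrizable. For *projectively flat* sprays, Shen [S2] and Li [Li] described the metrics of constant flag curvature by their data on one tangent space. Yang [Ya] proved that R-flat sprays have local Funk functions, and extended some of Shen's identities to general sprays.

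### Results

A homogeneous function F is a *Hamel function* of S if
$$S(F_{y^i})=F_{x^i},\qquad i=1,\dots,n. \tag{1}$$
A Finsler metric projectively metrizes S exactly when it is a Hamel function (Rapcsák; see [BM, Theorem 3.8] or [CMS, §4]).

**Theorem A.** *For a smooth spray S in any dimension n ≥ 2, the following are equivalent.*

(a) *S is isotropic.*

(b) *Every p ∈ M has a neighbourhood U such that every homogeneous function on T°ₚM extends to a Hamel function on T°U.*

(c) *For every p ∈ M, every Minkowski norm on TₚM extends to a Finsler metric on a neighbourhood of p that projectively metrizes S.*

*In particular, every smooth spray on a surface is locally projectively metrizable by a Finsler metric.*

Compared with [BM], this removes analyticity, gives a metric in all directions, prescribes the whole norm at a point, and shows that isotropy is exactly the condition under which this is possible.

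**Theorem B.** *Let S be smooth and isotropic, with n ≥ 3. Fix p ∈ M, a Minkowski norm F₀ and a homogeneous function P₀ on T°ₚM, and a number κ ≤ 0. Then near p there is a Finsler metric F of constant flag curvature κ, with spray coefficients Gⁱ + Pyⁱ, such that F(p,·) = F₀ and P(p,·) = P₀. Its germ at p is unique.*

*If S, F₀ and P₀ are analytic, the same statement holds in the analytic category for every κ ∈ ℝ.*

Isotropy is projectively invariant. So for n ≥ 3, a Finsler metric has scalar flag curvature if and only if it is locally projectively equivalent to one of constant flag curvature −1.

Busemann [Bu, §11] proved that a system of properly embedded unoriented lines in the plane, with exactly one line through any two points, is the system of geodesics of a metric. The oriented analogue is false, so Theorem A cannot be made global even in that setting.

**Theorem C.** *There is a complete analytic spray on ℝ² with the following properties.*

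(i) *Its geodesics are properly embedded lines, and for any x ≠ z exactly one oriented geodesic runs from x to z.*

(ii) *There is no function d on pairs of distinct points that is positive, satisfies the triangle inequality, and has d(x,z) = d(x,x′) + d(x′,z) whenever x, x′, z lie in this order on an oriented geodesic.*

(iii) *No Finsler metric on ℝ² projectively metrizes it.*

The main new results are the two-dimensional case of Theorem A and Theorem C. For n ≥ 3, bare local metrizability is due to Crampin. What we add there is existence and uniqueness with arbitrary data on a whole fibre and prescribed curvature, which extends the Shen–Li description to every isotropic projective class. In dimension two we do not claim that F can be chosen analytic when S is analytic.

## 2. Notation and the easy implications

Put
$$V_j=\partial_{y^j},\qquad H_j=\partial_{x^j}-(V_jG^i)V_i,\qquad \Delta=y^iV_i .$$
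Then $S=y^jH_j$ and $[\Delta,H_j]=0$, and $[H_j,V_k]$ is symmetric in j and k. The curvature satisfies the standard identities [BM, §3.1]
$$[H_j,H_k]=R^i_{jk}V_i,\qquad R^i_k=y^jR^i_{jk},\qquad 3R^i_{jk}=V_jR^i_k-V_kR^i_j. \tag{2}$$
For homogeneous F, equation (1) is equivalent [CMS, §4] to
$$H_jV_kF=H_kV_jF. \tag{3}$$

**(b) ⇒ (c).** Extend the norm to a Hamel function F. Positivity of F and of the fibre Hessian of F² are open conditions, and the sphere of directions is compact. So F is a Finsler metric near p.

**(c) ⇒ (a).** Let F be a Hamel function and put $h_{il}=V_iV_lF$. By (3), the cyclic sum of $[H_j,H_k]V_iF$ vanishes. This gives the obstruction of [BM]:
$$h_{il}R^l_{jk}+h_{jl}R^l_{ki}+h_{kl}R^l_{ij}=0 .$$
Contracting with yʲ gives $h_{il}R^l_k=h_{kl}R^l_i$. Thus the endomorphism A induced by $R^i_k(p,y)$ on TₚM/ℝy is symmetric with respect to h.

As F(p,·) runs through the Euclidean norms, h runs through all inner products on this quotient. By linearity, A is symmetric for every symmetric bilinear form. Taking the forms ξ⊗ξ shows that every nonzero covector ξ is an eigenvector of A*. Hence A is scalar, which is isotropy. ∎

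It remains to prove (a) ⇒ (b). We do this for n = 2 in §3 and for n ≥ 3 in §4.

## 3. Surfaces

We reduce the problem to finding an element in the kernel of a generalized backprojection operator, and then construct a right inverse of that operator. The filtered transform in §3.3 follows Beylkin [Be], and the change of variables there is Kuranishi's device. Pestov and Uhlmann [PU] used surjectivity of an adjoint ray transform in a similar spirit to produce first integrals.

### 3.1. Reduction to an integral equation

Take coordinates centred at p. For φ ∈ S¹ = ℝ/2πℤ put
$$e(\varphi)=(\cos\varphi,\sin\varphi),\qquad \nu(\varphi)=(-\sin\varphi,\cos\varphi).$$
Let t ↦ γ(t,r,φ) be the geodesic with initial point rν(φ) and initial velocity e(φ).

The map (t,r,φ) ↦ (γ(t,r,φ),φ) is the identity on {0}×S¹ and has invertible differential there. It is therefore a diffeomorphism between neighbourhoods of this circle. Using its inverse, write r = s(x,φ) and ∂ₜγ = Y(x,φ). The integral curves of Y(·,φ) are geodesics, and
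$$Y\cdot\nabla_xs=0,\qquad s(0,\varphi)=0,\qquad \nabla_xs(0,\varphi)=\nu(\varphi),\qquad Y(0,\varphi)=e(\varphi). \tag{4}$$

For x in a small disc U₀ about 0, the map φ ↦ Y/|Y| is a diffeomorphism of the circle. So there is a smooth map $\hat\varphi:T^\circ U_0\to S^1$, constant on rays, such that y is a positive multiple of $Y(x,\hat\varphi(x,y))$. It is constant along geodesics, so $S\hat\varphi=0$.

**Lemma 1.** *Let U ⊂ U₀ be an open neighbourhood of 0, let a ∈ ℝ², and let g ∈ C^∞(S¹×ℝ) satisfy*
$$\int_0^{2\pi}g(\varphi,s(x,\varphi))\,d\varphi=0\qquad(x\in U). \tag{5}$$
*Put*
$$W(x,\varphi)=a\cdot x+\int_0^\varphi g(\theta,s(x,\theta))\,d\theta,\qquad F(x,y)=y\cdot(\nabla_xW)(x,\hat\varphi(x,y)).$$
*Then F is a Hamel function on T°U. Writing $g_r$ for the derivative in the second variable, we have*
$$\nabla_yF(0,e(\varphi))=a+\int_0^\varphi g_r(\theta,0)\,\nu(\theta)\,d\theta. \tag{6}$$

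*Proof.* By (5), W is 2π-periodic in φ. Hence F is well defined, smooth and homogeneous on all of T°U.

By (4), the vector $\partial_\varphi\nabla_xW=g_r\nabla_xs$ is orthogonal to y at $\varphi=\hat\varphi(x,y)$. So the derivatives of $\hat\varphi$ drop out of the first derivatives of F:
$$F_{y^i}=W_{x^i}(x,\hat\varphi),\qquad F_{x^i}=y^jW_{x^ix^j}(x,\hat\varphi).$$
Since $S\hat\varphi=0$, we get $S(F_{y^i})=y^jW_{x^jx^i}=F_{x^i}$. Formula (6) follows from the first identity and (4). ∎

**Proposition 2.** *There is a disc U ⊂ U₀ about 0 with the following property. For every real h₀ ∈ C^∞(S¹) with ∫h₀ν dφ = 0, there is a real g ∈ C^∞(S¹×ℝ) that satisfies (5) and $g_r(\varphi,0)=h_0(\varphi)$.*

**Proof of (a) ⇒ (b) for n = 2, assuming Proposition 2.** Let F₀ be homogeneous on T°ₚM and put f(φ) = F₀(e(φ)). Then
$$\nabla F_0(e(\varphi))=fe+f'\nu,\qquad \frac{d}{d\varphi}\nabla F_0(e(\varphi))=(f+f'')\nu .$$
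So h₀ = f + f″ satisfies ∫h₀ν dφ = 0. Take g from Proposition 2, and apply Lemma 1 with a = ∇F₀(e(0)). By (6), F(0,·) and F₀ have the same gradient. They are therefore equal, by Euler's identity. ∎

The rest of this section proves Proposition 2.

### 3.2. An operator lemma

Let c(x,z,η) be smooth on ℝ²×ℝ²×(ℝ²∖0), positively 0-homogeneous in η, and zero unless |x|,|z| ≤ 2. Let |c|ₘ be the supremum of the absolute values of its (x,z)-derivatives of order at most m. For a Schwartz function u define
$$K_cu(x)=\frac1{(2\pi)^2}\int\Big(\int e^{i(x-z)\cdot\eta}c(x,z,\eta)u(z)\,dz\Big)d\eta .$$
The inner integral decays rapidly in η. We write Hᵐ for the Sobolev space Hᵐ(ℝ²), m = 0,1,2,….

**Lemma 3.** *The operator $K_c$ extends boundedly to Hᵐ, with norm at most $C_m|c|_{m+6}$. If its L² operator norm is less than 1, then $(I+K_c)^{-1}$ preserves Hᵐ for every m.*

*Proof.* By Fourier inversion in (x,z),
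$$c(x,z,\eta)=\int_{\mathbb R^4}e^{i(\mu\cdot x+\mu'\cdot z)}\,\hat c(\mu,\mu',\eta)\,d\mu\,d\mu',\qquad |\hat c|\le \frac{C|c|_6}{(1+|\mu|+|\mu'|)^{6}}.$$
Thus $K_c$ is the integral over (μ,μ′) of the operators $e^{i\mu\cdot x}\,\hat c(\mu,\mu',D)\,e^{i\mu'\cdot x}$, whose middle factor is a Fourier multiplier. Plancherel's theorem gives the L² bound.

Integration by parts gives
$$\partial_jK_c=K_c\partial_j+K_{c_j},\qquad c_j=(\partial_{x^j}+\partial_{z^j})c .$$
Iterating this identity gives the Hᵐ bound.

Now consider the equivalent norms $\|u\|_{m,t}=\sum_{|\beta|\le m}t^{|\beta|}\|\partial^\beta u\|_{L^2}$ on Hᵐ, for 0 < t ≤ 1. The same identity gives
$$\|K_cu\|_{m,t}\le\big(\|K_c\|_{L^2\to L^2}+C(m,c)\,t\big)\|u\|_{m,t}.$$
If the L² norm is less than 1, the factor is less than 1 for small t. The Neumann series for $(I+K_c)^{-1}$ then converges on Hᵐ. ∎

### 3.3. Proof of Proposition 2

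Constants below are independent of the small parameter ε > 0.

**Step 1: rescaling.** For |x| ≤ 3 put σ(x,φ) = ε⁻¹s(εx,φ). By (4) and Taylor's formula,
$$\sigma(x,\varphi)-x\cdot\nu(\varphi)=O(\varepsilon)\quad\text{in }C^m(\{|x|\le3\}\times S^1),\text{ for each }m. \tag{7}$$
Define
$$Bg(x)=\int_0^{2\pi}g(\varphi,\sigma(x,\varphi))\,d\varphi .$$
It suffices to find, for one ε independent of h₀, a smooth real g with $g_r(\cdot,0)=h_0$ and Bg = 0 on the unit disc. Indeed, εg(φ,r/ε) then has the required properties on U = {|x| < ε}.

**Step 2: an approximate right inverse of B.** Fix a real cutoff χ ∈ C_c^∞({|x| < 2}) with χ = 1 on the closed unit disc. For u ∈ C^∞(ℝ²) put
$$v(\varphi,\lambda)=\int e^{-i\lambda\sigma(z,\varphi)}\chi(z)u(z)\,dz,\qquad Tu(\varphi,r)=\frac1{(2\pi)^2}\int_0^\infty e^{i\lambda r}v(\varphi,\lambda)\,\lambda\,d\lambda .$$

By (7), $|\nabla_z\sigma|\ge\frac12$ for small ε. Repeated integration by parts in z shows that v and all its φ-derivatives decay rapidly in λ. Hence Tu ∈ C^∞(S¹×ℝ). Four integrations by parts give $|v|\le C(1+\lambda)^{-4}\|u\|_{H^4}$, and so
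$$\sup_\varphi|\partial_rTu(\varphi,0)|\le C\|u\|_{H^4}. \tag{8}$$

Write ξ = λν(φ) and Φ(x,ξ) = λσ(x,φ). Since dξ = λ dλ dφ,
$$BTu(x)=\frac1{(2\pi)^2}\int\Big(\int e^{i(\Phi(x,\xi)-\Phi(z,\xi))}\chi(z)u(z)\,dz\Big)d\xi. \tag{9}$$
For |x|,|z| ≤ 3 we have Φ(x,ξ) − Φ(z,ξ) = (x−z)·η, where
$$\eta(x,z,\xi)=\int_0^1(\nabla_x\Phi)(z+t(x-z),\xi)\,dt .$$

The map η is positively 1-homogeneous in ξ. By (7), η − ξ is O(ε) in each Cᵐ norm on |ξ| = 1. For small ε it therefore has Lipschitz constant less than ½ as a function of ξ ∈ ℝ². Consequently ξ ↦ η is a diffeomorphism of ℝ²∖0.

Let ξ(x,z,η) be its inverse and put J = det(∂ξ/∂η). Then J is smooth and 0-homogeneous in η. By the chain rule, J − 1 and each of its (x,z)-derivatives are O(ε). Changing variables in (9) gives
$$BTu(x)=\frac1{(2\pi)^2}\int\Big(\int e^{i(x-z)\cdot\eta}J(x,z,\eta)\chi(z)u(z)\,dz\Big)d\eta. \tag{10}$$

The substitution depends on z, so it needs justification. Insert the factor χ(δξ) in (9). The double integral then converges absolutely, and the substitution is legitimate. The resulting amplitude is J·χ(δξ(x,z,η)). Its z-derivatives are bounded uniformly in δ and η, because δ|ξ| ≤ 2 on its support and the z-derivatives of ξ are O(|ξ|). The inner z-integral is thus O((1+|η|)⁻³), uniformly in δ. Letting δ → 0 and using dominated convergence on both sides proves (10).

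Put c = χ(x)χ(z)(J − 1) and $K=K_c$. By (10) and Fourier inversion,
$$BTu=u+Ku\quad\text{on the unit disc}. \tag{11}$$

**Step 3: an exact right inverse.** We have |c|₁₀ = O(ε). By Lemma 3, for small ε the norm of K is at most ½ both on L² and on H⁴.

Let w ∈ C_c^∞(ℝ²) be real. By Lemma 3, (I+K)⁻¹w lies in every Hᵐ, so it is smooth. Define
$$\Lambda w=\operatorname{Re}\,T(I+K)^{-1}w\in C^\infty(S^1\times\mathbb R).$$
Since B commutes with taking real parts, (11) and (8) give
$$B\Lambda w=w\ \text{ on the unit disc},\qquad \sup_\varphi|\partial_r\Lambda w(\varphi,0)|\le C\|w\|_{H^4}. \tag{12}$$

**Step 4: matching the prescribed derivative.** For a continuous real function h on S¹ put
$$w_h(x)=\chi(x)\int_0^{2\pi}h(\varphi)\big(\sigma(x,\varphi)-x\cdot\nu(\varphi)\big)\,d\varphi,\qquad Lh=\partial_r(\Lambda w_h)(\cdot,0).$$
The function $w_h$ is smooth and compactly supported, even when h is only continuous. So the linear operator L maps C(S¹) into C^∞(S¹). By (7) and (12),
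$$\|Lh\|_\infty\le C\varepsilon\|h\|_\infty .$$

Fix ε so small that all the preceding requirements hold and Cε < 1. This choice does not involve h₀.

Solve h − Lh = h₀ in C(S¹) by a Neumann series. Then h = h₀ + Lh is smooth. Set
$$g(\varphi,r)=h(\varphi)\,r-\Lambda w_h(\varphi,r).$$
This function is smooth, and $g_r(\cdot,0)=h-Lh=h_0$. By (12), on the unit disc
$$Bg(x)=x\cdot\int_0^{2\pi}h\nu\,d\varphi ,$$
which is a linear function of x. On the other hand, the definition of B gives
$$\nabla(Bg)(0)=\int_0^{2\pi}g_r(\varphi,0)\,\nu\,d\varphi=\int_0^{2\pi}h_0\nu\,d\varphi=0 .$$
Hence Bg = 0 on the unit disc. This proves Proposition 2, and with it Theorem A for n = 2. ∎

## 4. Dimension at least three

Let S be isotropic, with $R^i_k=\rho\delta^i_k-\tau_ky^i$. Put
$$\alpha_j=\tfrac13(V_j\rho+\tau_j),\qquad \beta_{jk}=V_j\alpha_k-V_k\alpha_j,\qquad \Omega_{jk}=H_j\alpha_k-H_k\alpha_j .$$
The functions $\alpha_j$ and $\Omega_{jk}$ are homogeneous. By (2),
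$$[H_j,H_k]=\alpha_jV_k-\alpha_kV_j-\beta_{jk}\Delta. \tag{13}$$
Thus α and the curvature determine each other.

For a homogeneous function P, the spray $\tilde S=S-2P\Delta$ has coefficients Gⁱ + Pyⁱ and horizontal fields $\tilde H_j=H_j-PV_j-(V_jP)\Delta$. Put $q_j=H_jP-PV_jP$ and $q=y^jq_j$. The standard formula for a projective change [S1], [Ya, §2] is
$$\tilde R^i_k=R^i_k-q\,\delta^i_k+(3q_k-V_kq)\,y^i .$$
So $\tilde S$ is isotropic, and
$$\tilde\alpha_j=\alpha_j-H_jP+PV_jP. \tag{14}$$

The next two lemmas are a form of Crampin's reduction to the R-flat case [C1]; compare also [Ya, Theorem 1.2]. We prove them because we need arbitrary data on a whole fibre, including complex data.

**Lemma 4.** *If n ≥ 3, then Ω = 0.*

*Proof.* Insert (13) into the Jacobi identity for $H_l,H_j,H_k$. Using the symmetry of $[H_j,V_k]$, we obtain
$$\Omega_{lj}\delta^i_k+\Omega_{jk}\delta^i_l+\Omega_{kl}\delta^i_j+t_{ljk}\,y^i=0,\qquad t_{ljk}=V_l\Omega_{jk}+V_j\Omega_{kl}+V_k\Omega_{lj}.$$
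The trace over i and k is
$$(n-2)\Omega_{lj}+t_{ljk}y^k=0.$$
Since t is totally skew, contraction with yʲ gives $\Omega_{lj}y^j=0$. Differentiating this in y and using homogeneity gives $t_{ljk}y^k=3\Omega_{lj}$. Hence $(n+1)\Omega_{lj}=0$. ∎

**Lemma 5.** *Suppose Ω = 0. For every homogeneous function Q₀ on T°ₚM, there are a neighbourhood U of p and a homogeneous function Q on T°U with*
$$H_jQ-QV_jQ=\alpha_j,\qquad Q(p,\cdot)=Q_0. \tag{15}$$
*Its germ at p is unique. For analytic S, the same holds in the class of complex-valued real-analytic functions.*

*Proof.* Take coordinates centred at p. On T°M×ℝ, with last coordinate λ, put
$$X_j=H_j-\lambda V_j+\alpha_j\partial_\lambda,\qquad E=\Delta+\lambda\partial_\lambda .$$
A graph λ = Q(x,y) is tangent to these fields exactly when ΔQ = Q and Q satisfies the differential equations in (15). By (13) and homogeneity,
$$[X_j,X_k]=-\beta_{jk}E+\Omega_{jk}\partial_\lambda=-\beta_{jk}E,\qquad [E,X_j]=0 .$$
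So the fields span an involutive distribution 𝒟 of rank n+1.

The initial graph Σ = {x = 0, λ = Q₀(y)} has dimension n, and TΣ ∩ 𝒟 = ℝE. By Frobenius' theorem, near any point of Σ the local leaves through Σ form a submanifold of dimension 2n. Along Σ its tangent space is TΣ ⊕ span(X₁,…,Xₙ), which projects isomorphically onto the (x,y)-space. The submanifold is therefore locally the graph of a solution. The graph of any other solution contains the same local leaves, which gives local uniqueness.

Extend these local solutions to cones by homogeneity. Cover the unit sphere of TₚM by finitely many open sets, each with closure in the domain of one local solution. By local uniqueness and compactness, these solutions agree on the overlaps when |x| is small. They patch to a solution on T°U for a ball U. The same compactness argument gives uniqueness of the germ.

In the analytic case, complexify the coefficients and Q₀ near each real point (0,y), and let λ ∈ ℂ. Apply the holomorphic Frobenius theorem, restrict to real (x,y), and patch as before. ∎

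We will use the equation
$$H_jF=V_j(PF), \tag{16}$$
for homogeneous F and P. It says that $\tilde H_jF=0$, so it holds when $\tilde S$ is the geodesic spray of a Finsler metric F.

Conversely, (16) implies (3), by the symmetry of $[H_j,V_k]$. It also implies $\tilde SF=0$. So every solution F of (16) is a Hamel function, and if F is a Finsler metric then $\tilde S$ is its geodesic spray.

**Proof of (a) ⇒ (b) for n ≥ 3.** By Lemmas 4 and 5, choose a solution P of (15), with any initial data, over a coordinate ball U. By (13) and (14), the fields $\tilde H_j$ commute.

By homogeneity, parallel transport for these fields satisfies |ẏ| ≤ C|y| along any compact smooth path in U. It therefore exists along the whole path and keeps y nonzero. Since the connection is flat and U is simply connected, the transport does not depend on the path. We obtain positively 1-homogeneous diffeomorphisms Πₓ : T°ₓM → T°ₚM, depending smoothly on x.

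For any homogeneous F₀, the function
$$F(x,y)=F_0(\Pi_xy) \tag{17}$$
is the unique solution of (16) on T°U with F(p,·) = F₀. It is a Hamel function. This completes the proof of Theorem A. ∎

**Proof of Theorem B.** A Finsler metric F with spray $\tilde S$ has constant flag curvature κ when
$$\tilde R^i_k=\kappa\,(F^2\delta^i_k-FV_kF\,y^i).$$
By the definition of α and by (13), this is equivalent to $\tilde\alpha_j=\kappa FV_jF$. By (14), we must therefore solve (16) together with
$$H_jP-PV_jP+\kappa FV_jF=\alpha_j, \tag{18}$$
with data F₀ and P₀ at p. Any solution F is a Finsler metric near p, as in §2.

If κ = 0, Lemma 5 determines P, and (17) determines F. Both are analytic if the data are.

If κ ≠ 0, put μ = √(−κ). Following Shen's substitution in the projectively flat case [S2], put $Q_\pm=P\pm\mu F$. Then
$$H_jQ_\pm-Q_\pm V_jQ_\pm=\big(H_jP-PV_jP+\kappa FV_jF\big)\pm\mu\big(H_jF-V_j(PF)\big).$$
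So (16) and (18) hold exactly when both $Q_+$ and $Q_-$ satisfy the equations in (15). Lemma 5, with initial data P₀ ± μF₀, gives existence and uniqueness of
$$F=\frac{Q_+-Q_-}{2\mu},\qquad P=\frac{Q_++Q_-}2 .$$
For κ < 0 everything is real. For κ > 0 we use the analytic case of Lemma 5. Uniqueness then gives $Q_-=\overline{Q_+}$, so F and P are again real. ∎

## 5. The global counterexample

**The spray.** Write x = (x₁,x₂), keep e and ν from §3, and put
$$\psi(t)=\tfrac23\big(\sqrt{1+t^2}-1\big),\qquad u(x)=\psi(x_1)-\psi(x_2),\qquad s(x,\varphi)=x\cdot\nu(\varphi)+u(x).$$
Then |∇u| ≤ ℓ, where ℓ = 2√2/3 < 1.

Let Y(x,φ) be the unit vector obtained by rotating ∇ₓs = ν + ∇u clockwise through a right angle and normalizing. As φ varies, ν + ∇u traces a circle with the origin in its interior. Hence
$$(x,\varphi,r)\mapsto(x,\,rY(x,\varphi))$$
is an analytic diffeomorphism from ℝ²×S¹×(0,∞) onto T°ℝ².

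In these coordinates, the system ẋ = rY(x,φ), φ̇ = 0, ṙ = 0 defines an analytic spray. It is complete because Euclidean speed is constant along geodesics.

**Proof of (i).** Since ν·∇ₓs ≥ 1 − ℓ, every level set of s(·,φ) is a graph over the line ℝe(φ). Also Y·e ≥ (1−ℓ)/2. So the geodesics are these entire graphs, oriented by increasing x·e(φ).

Distinct points x and z lie on the same level set of s(·,φ) exactly when
$$(z-x)\cdot\nu(\varphi)=u(x)-u(z).$$
Since |u(x) − u(z)| < |z − x|, this equation has exactly two solutions φ. Exactly one of them has (z−x)·e(φ) > 0. ∎

**Proof of (ii).** Put k = ψ(4). Then k > 2, because √17 > 4. Consider
$$m(t)=k+t+\psi(t)-\psi(2k+t).$$
On (0,∞) the function ψ is increasing and satisfies ψ(t) < t. Therefore
$$m(0)=\psi(4)-\psi(2k)<0,\qquad m(4)=(2k+4)-\psi(2k+4)>0 .$$
Choose a ∈ (0,4) with m(a) = 0, and put b = 2k + a > 4. Define eight points:
$$A_\pm=(\pm4,0),\qquad B_\pm=(0,\pm4),$$
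$$Z_1=(-a,b),\quad Z_2=(a,b),\quad Z_3=(a,-b),\quad Z_4=(-a,-b).$$
We have $u(A_\pm)=k$, $u(B_\pm)=-k$ and $u(Z_i)=-k-a=k-b$. So the following four geodesics pass through the listed points in the listed order.

| φ | Geodesic | Points in order |
|---|---|---|
| 0 | x₂ + u = k | A₋, Z₁, Z₂, A₊ |
| π | −x₂ + u = k | A₊, Z₃, Z₄, A₋ |
| π/2 | −x₁ + u = −k | Z₄, B₋, B₊, Z₁ |
| 3π/2 | x₁ + u = −k | Z₂, B₊, B₋, Z₃ |

Suppose a function d as in (ii) exists. Use in turn the last two rows, the triangle inequality, and the first two rows:
$$\begin{aligned}
d(B_-,B_+)+d(B_+,B_-)&<d(Z_4,Z_1)+d(Z_2,Z_3)\\
&\le d(Z_4,A_-)+d(A_-,Z_1)+d(Z_2,A_+)+d(A_+,Z_3)\\
&<d(A_-,A_+)+d(A_+,A_-).
\end{aligned}\tag{19}$$

The reflection ι(x₁,x₂) = (x₂,x₁) satisfies
$$s(\iota x,\tfrac\pi2-\varphi)=-s(x,\varphi),\qquad \iota x\cdot e(\tfrac\pi2-\varphi)=x\cdot e(\varphi).$$
So ι maps oriented geodesics to oriented geodesics, and (19) also applies to the function d(ι·,ι·). But ι interchanges $A_\pm$ and $B_\pm$. This gives the reverse of (19), a contradiction. ∎

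**Proof of (iii).** Suppose a Finsler metric F on ℝ² projectively metrizes the spray. Fix φ and consider the 1-form
$$\omega=F_{y^i}(x,Y(x,\varphi))\,dx^i .$$
Equation (1) gives $Y^j\partial_j\omega_i=F_{x^i}(x,Y)$. Euler's identity gives $Y^j\partial_i\omega_j=F_{x^i}(x,Y)$. Thus $i_Yd\omega=0$. Since the dimension is two and Y ≠ 0, the form ω is closed, and hence exact.

By convexity, ω(y) ≤ F(x,y), with equality when y is a positive multiple of Y. So every segment of an integral curve of Y(·,φ) minimizes F-length among all curves in ℝ² with the same initial and final points.

This holds for every φ. The distance function of F is therefore additive along all oriented geodesics, contradicting (ii). ∎
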